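\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{mathrsfs}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{question*}{Question}

\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\Prf}{\mathsf{Prf}}
\newcommand{\Dec}{\mathsf{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eqv}{\leftrightarrow}
\newcommand{\gn}[1]{\ulcorner #1 \urcorner}
\newcommand{\num}{\underline}
\renewcommand{\phi}{\varphi}
\renewcommand{\sharp}{\mathrm{\#}}

\title{On a short proof of the non-isomorphism theorem\\ for diagonalizable algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

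\begin{document}

\maketitle

\begin{abstract}
We give a short self-contained proof of E.\,A.\,Kolmakov's strengthening of the Shavrukov--Adamsson theorem on epimorphisms between the diagonalizable algebras of $\Sigma_1$-sound theories. The argument consists of one Rosser-style construction, carried out once in each theory, followed by an application of L\"ob's theorem. It needs neither Blum's compression theorem nor estimates for transformations of proofs.
\end{abstract}

\section{Introduction}

A \emph{diagonalizable algebra}, in the sense of Magari \cite{Mag75}, is a boolean algebra with an operator $\Box$ obeying the laws of the provability logic $\mathsf{GL}$. The motivating examples come from formal theories. If $T$ contains enough arithmetic, then its provability predicate $\Box_T$ acts on the Lindenbaum algebra $\fL_T$ of sentences modulo $T$-provable equivalence, and $\fD_T = (\fL_T, \Box_T)$ is a diagonalizable algebra.

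For the $\Sigma_1$-sound theories considered here, all the algebras $\fL_T$ are isomorphic \cite{PouKri67}, and all the algebras $\fD_T$ satisfy the same identities \cite{Sol76}. V.\,Yu.\,Shavrukov \cite{Shav93} discovered that $\fD_T$ nevertheless depends on $T$; for instance, $\fD_\ZF \not\cong \fD_\PA$. His result involves the \emph{reflection function} $\sR_S(x)$, which bounds the least witnesses to those $\Sigma_1$-sentences that have an $S$-proof with g\"odelnumber at most $x$.

\begin{theorem}[Shavrukov]\label{th:shav}
If $T$ proves the totality of $\sR_S$, expressed in the natural way, then $\fD_T \not\cong \fD_S$.
\end{theorem}

G.\,Adamsson \cite{Adam11} weakened the hypothesis and extended the conclusion to epimorphisms. E.\,A.\,Kolmakov \cite[Theorem 4]{Kolm24} then sharpened Adamsson's bounds as follows. Here $\cF^k_T(U)$ is the class of functions for which $U$ proves that every value exists under $k$ boxes $\Box_T$; see Section 2.

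\begin{theorem}[Kolmakov]\label{th:kolm}
Suppose that $\fD_S$ is an epimorphic image of $\fD_T$. Then for every $k \in \nat$ some function in $\cF^{k+1}_S(\EA)$ is dominated by no function in $\cF^k_T(T)$. Moreover, there is an elementary function $q$ such that, for all $k \in \nat$ and $F \in \cF^k_T(T)$, we have $F(m) \leqslant \sR^{(k+1)}_S(q(m))$ for infinitely many~$m$.
\end{theorem}

The proof in \cite{Kolm24} refines those of Shavrukov and Adamsson, and we know of no other. It treats sentences as programs and shows that they simulate Turing machines with elementary overhead. It then applies Blum's compression theorem \cite{Blum67} twice, using the notion of a cumulative function, and finds suitable arguments for $F$ by means of a nonrecursive r.e.\ set. A further series of lemmas moves the accumulated elementary functions past the iterates of $\sR_S$.

We prove both assertions of Theorem \ref{th:kolm} without these tools, taking $q$ to be the identity (Theorem \ref{th:main}). There are two ideas. The first is a lemma, symmetric in $T$ and $S$, which postpones the moment when a sentence is decided in one theory by diagonalizing in the other. It replaces both uses of the compression theorem. The second is to make a sentence wait for a proof of the very statement that we want to derive. L\"ob's theorem then supplies this proof, and we never have to construct it or estimate its size.

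Several ingredients are inherited, and we follow the account of them in \cite{Kolm24}. The sentences $\sharp^n_T$, the packing of a formula into a single sentence (Lemma \ref{lm:pack}), and the plan of carrying an implication between decidability statements from $T$ to $S$ are Shavrukov's. The use of iterated boxes in that implication comes from the work of Adamsson and Kolmakov. Witness comparison is Rosser's device \cite{Ros36}, and diagonalization against short proofs is familiar from Parikh's speed-up theorem \cite{Par71}. No result of these papers is used without proof.

Section 2 fixes the notation and lists the textbook facts that we need. Section 3 contains three lemmas. In Section 4 we prove the theorem and recover the non-isomorphism conditions that follow from it.

\section{Preliminaries}

Our setting is that of \cite{Kolm24}. A \emph{theory} is a $\Sigma_1$-sound extension $U$ of Elementary arithmetic $\EA$, given with an elementary axiomatization and the corresponding standard proof predicate $\Prf_U(p, x)$. We write $U \vdash_m \phi$ if $\phi$ has a $U$-proof with g\"odelnumber at most $m$. The numeral of $n$ is $\num{n}$, and $\la n, v \ra$ is Cantor's pairing bijection, so that $n, v \leqslant \la n, v \ra$.

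A \emph{$\Sigma_1$-formula} is one of the form $\exists z\, \delta$, where $\delta \in \Delta_0$, that is, $\delta$ is bounded and does not contain exponentiation. A \emph{witness} to a $\Sigma_1$-sentence $\exists z\, \delta(z)$ is a number satisfying $\delta$ in $\nat$. Any conjunction $\theta(\vec{x}, \vec{y})$ of elementary formulas and $\Sigma_1$-formulas is $\EA$-equivalent to some $\exists t\, \delta(\vec{x}, \vec{y}, t)$ with $\delta \in \Delta_0$. We call $\exists z\, \exists \vec{y}, t \leqslant z\, \delta$ the \emph{normal form} of $\exists \vec{y}\, \theta$. A witness to an instance of the normal form bounds some numbers $\vec{y}$ satisfying the corresponding instance of $\theta$.

As in \cite{Kolm24}, the provability predicate $\Box_U(x)$ is $\exists p\, \Prf_U(p, x)$ written in normal form. For a sentence $\phi$ we put $\Box^{(0)}_U \phi = \phi$ and $\Box^{(k+1)}_U \phi = \Box_U(\gn{\Box^{(k)}_U \phi})$. For a formula $\phi(x)$ we denote by $\Box^{(k+1)}_U \phi(\dot{x})$ the normal form of
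$$
\exists p\, \Prf_U\bigl(p, \gn{\Box^{(k)}_U \phi(\num{x})}\bigr).
$$
The second argument here is the elementary function sending $n$ to the g\"odelnumber of the sentence $\Box^{(k)}_U \phi(\num{n})$. We read $\Box^{(0)}_U \phi(\dot{x})$ as $\phi(x)$, and treat several variables in the same way.

Besides the least number principle for elementary formulas, which is available in $\EA$, we use the following standard facts (see \cite{Bek05, HP93}). In the first two, $k \in \nat$ is arbitrary and free variables under the boxes are dotted.
\begin{enumerate}
\item \emph{Derivability conditions.} If $U \vdash \phi \land \psi \to \chi$, then $U \vdash \Box^{(k)}_U \phi \land \Box^{(k)}_U \psi \to \Box^{(k)}_U \chi$. For $k \geqslant 1$ the latter implication is provable in $\EA$.
\item \emph{$\Sigma_1$-completeness.} True $\Sigma_1$-sentences are provable in $\EA$, and $\EA \vdash \sigma \to \Box^{(k)}_U \sigma$ whenever $\sigma$ is $\Sigma_1$ or elementary.
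\item \emph{L\"ob's theorem} \cite{Lob55}. If $\phi$ is a sentence and $U \vdash \Box_U \phi \to \phi$, then $U \vdash \phi$.
\item \emph{Representability.} For every total recursive $f$ there is a $\Sigma_1$-formula $\eta$ such that $\EA \vdash \forall y\, (\eta(\num{n}, y) \eqv y = \num{f(n)})$ for each $n$. Hence for every recursive sequence of sentences $\phi_n$ there is a $\Sigma_1$-formula $\sigma(x)$ such that $\EA \vdash \sigma(\num{n}) \eqv \Box_U \phi_n$ for each $n$.
\end{enumerate}

A function $F \colon \nat \to \nat$ belongs to $\cF^k_T(U)$ if its graph is defined in $\nat$ by a $\Sigma_1$-formula $\psi(w, y)$ such that
$$
U \vdash \forall w\, \Box^{(k)}_T \exists y\, \psi(\dot{w}, y).
$$
We say that $F$ \emph{dominates} $G$ if $G(m) < F(m)$ for all large $m$.

The value $\sR_S(m)$ of the \emph{reflection function} is the least $r$ such that every $\Sigma_1$-sentence $\sigma$ with $S \vdash_m \sigma$ has a witness $\leqslant r$. This function is total, by $\Sigma_1$-soundness, and nondecreasing. Its $k$th iterate is denoted by $\sR^{(k)}_S$. A witness to $\Box_S \phi$ bounds an $S$-proof of $\phi$, so $S \vdash_m \Box_S \phi$ implies $S \vdash_{\sR_S(m)} \phi$. Removing the boxes one by one, we see that for every $\Sigma_1$-sentence $\sigma$,
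\begin{equation}\label{eq:strip}
S \vdash_m \Box^{(k)}_S \sigma \quad \Longrightarrow \quad \sigma \text{ has a witness} \leqslant \sR^{(k+1)}_S(m).
\end{equation}

Finally, given a homomorphism $(\cdot)^* \colon \fD_T \to \fD_S$, we write $C^*$ for any sentence representing the image of the class of $C$. Up to provable equivalence, $(\cdot)^*$ commutes with the connectives and turns $\Box_T$ into $\Box_S$. Also, $T \vdash C$ implies $S \vdash C^*$.

\section{The statements $\Dec^n_U(C)$ and the functions $G_k$}

Fix theories $T$ and $S$, and let $U$ stand for either of them. We treat $T$ and $S$ as two different labels even if the theories coincide. For $n \in \nat$ and a sentence $C$ of $U$ put
$$
\sharp^n_U := \Box^{(n+1)}_U \bot \land \neg \Box^{(n)}_U \bot,
\qquad
\Dec^n_U(C) := \Box_U(\sharp^n_U \to C) \lor \Box_U(\sharp^n_U \to \neg C).
$$
Thus $\Dec^n_U(C)$ says that $U + \sharp^n_U$ decides $C$. Both expressions are terms in the language of diagonalizable algebras, so a homomorphism sends $\sharp^n_T$ to $\sharp^n_S$ and $\Dec^n_T(C)$ to $\Dec^n_S(C^*)$. Note that $S \nvdash \neg \sharp^n_S$. Otherwise L\"ob's theorem would give $S \vdash \Box^{(n)}_S \bot$, which $\Sigma_1$-soundness excludes.

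\begin{lemma}\label{lm:pack}
For every formula $\phi(x)$ there is a sentence $C$ such that, for each $n$,
$$
U \vdash \sharp^n_U \to (C \eqv \phi(\num{n})).
$$
\end{lemma}
\begin{proof}
Choose $H(x)$ with $\EA \vdash H(\num{n}) \eqv \Box^{(n+1)}_U \bot$ for each $n$, and put
$$
C := \exists x\, \bigl(H(x) \land \forall y < x\, \neg H(y) \land \phi(x)\bigr).
$$
For $m < n$ we have $U \vdash \Box^{(m+1)}_U \bot \to \Box^{(n)}_U \bot$. Therefore $U + \sharp^n_U$ proves that $\num{n}$ is the least number satisfying $H$.
\end{proof}

A sentence to be constructed in one theory will have to refer to its counterpart in the other, which is not known in advance. We let the number $n$ guess the counterpart. Fix a recursive sequence of pairs $(\gamma^T_n, \gamma^S_n)$ in which every pair consisting of a sentence of $T$ and a sentence of $S$ occurs infinitely often. By representability there are $\Delta_0$-formulas $\pi_U$ and $\nu_U$ such that, for each $n$,
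\begin{align*}
\EA &\vdash \exists z\, \pi_U(\num{n}, z) \eqv \Box_U(\sharp^n_U \to \gamma^U_n),\\
\EA &\vdash \exists z\, \nu_U(\num{n}, z) \eqv \Box_U(\sharp^n_U \to \neg \gamma^U_n).
\end{align*}
Put $e_U(x, z) := \pi_U(x, z) \lor \nu_U(x, z)$ and $E_U(x) := \exists z\, e_U(x, z)$. Then, for each $n$,
\begin{equation}\label{eq:E}
\EA \vdash E_U(\num{n}) \eqv \Dec^n_U(\gamma^U_n).
\end{equation}

The next lemma yields a sentence which is decided as soon as $\sigma(\num{n})$ holds, while its counterpart cannot be decided any earlier.

\begin{lemma}\label{lm:delay}
Let $(U, V)$ be $(T, S)$ or $(S, T)$, and let $\sigma(x)$ be a $\Sigma_1$-formula. There is a sentence $C$ of $U$ with the following properties for each $n$.
\begin{itemize}
\item[$(i)$] $U \vdash \sigma(\num{n}) \to \Dec^n_U(C)$.
\item[$(ii)$] Suppose that a homomorphism $\fD_T \to \fD_S$ sends the $T$-member of the pair $C, \gamma^V_n$ to its $S$-member. Then every witness to $E_V(\num{n})$ bounds a witness to $\sigma(\num{n})$.
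\end{itemize}
\end{lemma}
\begin{proof}
Write $\sigma(x)$ as $\exists z\, \delta(x, z)$. Let $\lambda(x, z)$ be the $\Delta_0$-formula saying that $z$ is the least number satisfying $\delta(x, z) \lor e_V(x, z)$, and consider the $\Sigma_1$-formulas
$$
\phi^+(x) := \exists z\, (\lambda(x, z) \land \nu_V(x, z)), \qquad
\phi^-(x) := \exists z\, (\lambda(x, z) \land \neg \nu_V(x, z)).
$$
Provably in $\EA$, they are incompatible and $\sigma(x)$ implies their disjunction. Let $C$ be obtained from $\phi^+$ by Lemma \ref{lm:pack}. Then
\begin{equation}\label{eq:C}
U \vdash \phi^+(\num{n}) \to (\sharp^n_U \to C), \qquad
U \vdash \phi^-(\num{n}) \to (\sharp^n_U \to \neg C).
\end{equation}
By $\Sigma_1$-completeness $U \vdash \sigma(\num{n}) \to \Box_U \phi^+(\num{n}) \lor \Box_U \phi^-(\num{n})$, so \eqref{eq:C} gives $(i)$.

For $(ii)$, let $u$ be a witness to $E_V(\num{n})$, and let $z \leqslant u$ be the number satisfying $\lambda(n, z)$. Suppose that $e_V(n, z)$ holds. There are two cases.
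\begin{itemize}
\item If $\nu_V(n, z)$ holds, then $V \vdash \sharp^n_V \to \neg \gamma^V_n$. Also $\phi^+(\num{n})$ is true, hence provable, and $U \vdash \sharp^n_U \to C$ by \eqref{eq:C}.
\item Otherwise $\pi_V(n, z)$ holds and $V \vdash \sharp^n_V \to \gamma^V_n$. Now $\phi^-(\num{n})$ is true, hence provable, and $U \vdash \sharp^n_U \to \neg C$ by \eqref{eq:C}.
\end{itemize}
In either case, apply the homomorphism to the implication that is proved in $T$. We find that $S + \sharp^n_S$ both proves and refutes the same sentence, contrary to $S \nvdash \neg \sharp^n_S$. Thus $e_V(n, z)$ fails, and so $\delta(n, z)$ holds.
\end{proof}

For $k \in \nat$ define a function $G_k$ by
$$
G_k(\la n, v \ra) :=
\begin{cases}
\text{the least witness to } E_S(\num{n}), & \text{if } S \vdash_v \Box^{(k)}_S E_S(\num{n}),\\
0, & \text{otherwise.}
\end{cases}
$$

\begin{lemma}\label{lm:G}
The function $G_k$ is total, $G_k(m) \leqslant \sR^{(k+1)}_S(m)$ for all $m$, and $G_k \in \cF^{k+1}_S(\EA)$.
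\end{lemma}
\begin{proof}
The first two claims follow from \eqref{eq:strip}, since $v \leqslant \la n, v \ra$ and $\sR_S$ is nondecreasing.

Let $\rho(x, v)$ be the elementary formula expressing $S \vdash_v \Box^{(k)}_S E_S(\num{x})$. The definition of $G_k$ translates directly into an elementary formula $\chi(w, u)$ for its graph, and the least number principle gives
\begin{equation}\label{eq:chi}
\EA \vdash w = \la x, v \ra \land (\rho(x, v) \to E_S(x)) \to \exists u\, \chi(w, u).
\end{equation}
Argue in $\EA$, and let $w = \la x, v \ra$. If $\rho(x, v)$, then $\Box^{(k+1)}_S E_S(\dot{x})$ by definition. If not, then $\Box^{(k+1)}_S \neg \rho(\dot{x}, \dot{v})$ by $\Sigma_1$-completeness. In both cases $\Box^{(k+1)}_S (\rho(\dot{x}, \dot{v}) \to E_S(\dot{x}))$. We also have $\Box^{(k+1)}_S (\dot{w} = \la \dot{x}, \dot{v} \ra)$, so \eqref{eq:chi} yields $\Box^{(k+1)}_S \exists u\, \chi(\dot{w}, u)$. As $\chi$ is $\EA$-equivalent to a $\Sigma_1$-formula, $G_k \in \cF^{k+1}_S(\EA)$.
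\end{proof}

\section{The non-isomorphism theorem and its consequences}

In view of Lemma \ref{lm:G}, the following statement contains both assertions of Theorem \ref{th:kolm}, with $q(x) = x$.

\begin{theorem}\label{th:main}
Suppose that $\fD_S$ is an epimorphic image of $\fD_T$. Then for all $k \in \nat$ and $F \in \cF^k_T(T)$ there are infinitely many $m$ such that
$$
F(m) \leqslant G_k(m) \leqslant \sR^{(k+1)}_S(m).
$$
\end{theorem}
\begin{proof}
Let $(\cdot)^*$ be the epimorphism, and let $\psi(w, y)$ be a $\Sigma_1$-definition of the graph of $F$ with $T \vdash \forall w\, \Box^{(k)}_T \exists y\, \psi(\dot{w}, y)$. Put $\tau_n := \Box^{(k)}_S E_S(\num{n})$.

We apply Lemma \ref{lm:delay} twice. First, take $(U, V) = (S, T)$ and
$$
\sigma_1(x) := \Box^{(k+1)}_S E_S(\dot{x}).
$$
Note that $\sigma_1(\num{n})$ is $\EA$-equivalent to $\Box_S \tau_n$, and that a witness to it bounds an $S$-proof of $\tau_n$. Call the resulting sentence $\alpha$, and use surjectivity to choose $A$ with $A^* = \alpha$. Second, take $(U, V) = (T, S)$ and let $\sigma_2(x)$ be the normal form of
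$$
\exists v, w, y\, \bigl(e_T(x, v) \land w = \la x, v \ra \land \psi(w, y)\bigr).
$$
Call the resulting sentence $B$, and put $\beta := B^*$.

Now let $n$ be any of the infinitely many numbers with $(\gamma^T_n, \gamma^S_n) = (A, \beta)$. For this $n$ the hypothesis of Lemma \ref{lm:delay}$(ii)$ holds in both applications.

\medskip
\emph{Step 1: $S \vdash \tau_n$.} Argue in $T$ and assume $\Dec^n_T(A)$. By \eqref{eq:E} there is $v$ with $e_T(\num{n}, v)$; let $w = \la \num{n}, v \ra$. By $\Sigma_1$-completeness and the choice of $\psi$ we have
$$
\Box^{(k)}_T \bigl(e_T(\num{n}, \dot{v}) \land \dot{w} = \la \num{n}, \dot{v} \ra\bigr)
\quad \text{and} \quad
\Box^{(k)}_T \exists y\, \psi(\dot{w}, y),
$$
and therefore $\Box^{(k)}_T \sigma_2(\num{n})$. Together with property $(i)$ of $B$, this shows that
$$
T \vdash \Dec^n_T(A) \to \Box^{(k)}_T \Dec^n_T(B).
$$
Using property $(i)$ of $\alpha$, the image of this implication under $(\cdot)^*$, and \eqref{eq:E}, in that order, we obtain
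\begin{align*}
S \vdash \Box_S \tau_n &\to \Dec^n_S(\alpha)\\
&\to \Box^{(k)}_S \Dec^n_S(\beta)\\
&\to \tau_n.
\end{align*}
By L\"ob's theorem, $S \vdash \tau_n$.

\medskip
\emph{Step 2: comparing the witnesses.} By Step 1 and \eqref{eq:strip}, the sentence $E_S(\num{n})$ has a least witness $u$. By property $(ii)$ of $B$, the number $u$ bounds a witness to $\sigma_2(\num{n})$. Hence there is a witness $v$ to $E_T(\num{n})$ such that $F(\la n, v \ra) \leqslant u$. By property $(ii)$ of $\alpha$, this $v$ bounds a witness to $\sigma_1(\num{n})$, so $S \vdash_v \tau_n$. Thus $u = G_k(\la n, v \ra)$, and
$$
F(\la n, v \ra) \leqslant G_k(\la n, v \ra).
$$
Different choices of $n$ give different numbers $m = \la n, v \ra$. The second inequality of the theorem is part of Lemma \ref{lm:G}.
\end{proof}

{\em Remark.} The absence of $q$ makes the statement simpler but not stronger. One may assume that $q$ in Theorem \ref{th:kolm} is strictly increasing, and then eliminate it by applying that theorem to $F \circ q$.

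\medskip

The conditions used for the applications in \cite{Kolm24} follow at once.

\begin{corollary}[{\cite[Corollary 4.6]{Kolm24}}]\label{cor:cond}
Suppose that for some $k \in \nat$ we have $\sR^{(k+1)}_S \in \cF^k_T(T)$ or $\cF^{k+1}_S(\EA) \subseteq \cF^k_T(T)$. Then $\fD_S$ is not an epimorphic image of $\fD_T$.
\end{corollary}
\begin{proof}
The class $\cF^k_T(T)$ is closed under adding $1$ to a function. So it contains $\sR^{(k+1)}_S + 1$ in the first case and $G_k + 1$ in the second. Neither function satisfies the conclusion of Theorem \ref{th:main}.
\end{proof}

The first condition with $k = 0$ gives Theorem \ref{th:shav}. The second condition with $k = 0$ holds whenever $T$ proves uniform $\Sigma_1$-reflection for $S$. In particular, if $\ZF$ is $\Sigma_1$-sound, then $\fD_\ZF$ has no epimorphism onto $\fD_\PA$.

Observe also that the size of $T$-proofs plays no role in the argument. About $\Box_T$ we used only that it is a $\Sigma_1$-formula, that it satisfies the derivability conditions and $\Sigma_1$-completeness, and that the truth of $\Box_T \phi$ implies $T \vdash \phi$. The predicate $\Box^{(2)}_T$ has all these properties, so it may serve as the provability predicate of the source algebra. With $S = T$ and $k = 1$, the second condition then becomes the trivial inclusion $\cF^2_T(\EA) \subseteq \cF^2_T(T)$. This recovers Kolmakov's result that $(\fL_T, \Box_T)$ is not an epimorphic image of $(\fL_T, \Box_T\Box_T)$.

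The further conclusion that $\fD_T$ and $\fD_S$ are not elementarily equivalent under the hypotheses of Corollary \ref{cor:cond} is a separate result \cite[Corollary 4.7]{Kolm24}. It rests on Shavrukov's interpretation of arithmetic in $\fD_T$ \cite{Shav97}, and we have not considered it here. Our proof also gives no control over the gaps between the numbers $\la n, v \ra$, so it does not settle the following problem of Kolmakov \cite[Question 2]{Kolm24}.

\begin{question*}
Is there an elementary $q$ for which the inequality of Theorem \ref{th:kolm} holds for all but finitely many $m$?
\end{question*}

\end{document}
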